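\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\G}{\Gamma}
\newcommand{\lb}{\lambda}
\newcommand{\ls}{\lambda^\sharp}
\newcommand{\ep}{\varepsilon}
\newcommand{\mP}{\mathcal P}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lloc}{L^1_{\rm loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Exact conditions for continuity in the rate]
{Critical transitions in coercive scalar ordinary differential equations:
exact conditions for continuity in the rate}
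\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coercive scalar equation $y'=f(t,y-\G(ct))+\lb$ loses its bounded solutions
at a value $\lb=\lb_*(c)$, whose sign separates tracking from tipping. Longo,
N\'u\~nez and Obaya proved that $\lb_*$ is continuous on the extended real line
when $f$ is quadratic and $\G$ is continuous with finite limits. We find the
necessary and sufficient condition on a bounded measurable $\G$: it must differ
from a multiple of $\arctan$ by an element of $\CMO$, the closure of $C_c^\infty$
in $\BMO$. The condition is sufficient for all coercive $f$, with no concavity
and no continuity in time. It is necessary within the family $g(x)+p(t)$
generated by any single coercive $g$. We also give the exact conditions for
nonnegative rates, for piecewise constant approximations and, in the quadratic
case, for unbounded transitions.
\end{abstract}
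\maketitle

\section{Introduction}
A system can follow a slow change of its environment and yet collapse when the
same change takes place quickly. This is {\em rate-induced tipping}
(\cite{awvc}, \cite{aspw}), and its prototype is
\begin{equation}\label{1.quad}
 y'=-\big(y-\G(c\,t)\big)^2+p(t)\,,
\end{equation}
where $\G$ is the {\em transition} and $c$ is the {\em rate}. The
nonautonomous theory of \eqref{1.quad}, begun in \cite{lnor} for
$\G=(2/\pi)\arctan$, rests on the least constant $\lb_*(c)$ whose addition to
the right-hand side produces a bounded solution. There is an attractor-repeller
pair of hyperbolic solutions if $\lb_*(c)<0$ ({\sc case A}, tracking), there are
bounded solutions but no hyperbolic ones if $\lb_*(c)=0$ ({\sc case B}), and no
solution is bounded if $\lb_*(c)>0$ ({\sc case C}, tipping). When $\lb_*$ is
continuous, every passage from tracking to tipping goes through {\sc case B},
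and slow and fast transitions can be studied through the equations for $c=0$
and $c=\pm\infty$.

This continuity is the main theorem of Longo, N\'u\~nez and Obaya
\cite[Theorem 5.3]{lno}. They prove it on $\Rb:=[-\infty,\infty]$, jointly with
the step $h$ of a piecewise constant approximation, when $p$ is bounded and
piecewise uniformly continuous and $\G$ is continuous with finite limits
$\gamma_\pm$ at $\pm\infty$. The three cases were later obtained for concave
Carath\'eodory equations in \cite{lno2}, together with criteria of tracking and
tipping for transitions with finite limits. Asymptotically concave and
d-concave equations are studied in \cite{dno}. Recently, the openness of
{\sc cases A} and C was proved in \cite{belu} for a quadratic family with
integrable forcing. All these works start from given past and future equations.
We know of no earlier necessary condition for the continuity of $\lb_*$.

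In this paper we determine the transitions for which that continuity holds. We
consider
\begin{equation}\label{1.gen}
 y'=f\big(t,y-\G(c\,t)\big)\,,
\end{equation}
where $\G$ is bounded and measurable, and $f$ is measurable in $t$ and locally
Lipschitz and coercive in $x$. For $c=\pm\infty$, the transition is a jump of
size $\pm d$ at $t=0$. Theorem \ref{4.all} states that {\em $\lb_*$ is
continuous on $\Rb$ for every such $f$ if and only if}
\begin{equation}\label{1.cmo}
 \G-\frac d\pi\arctan\in\CMO\,,
\end{equation}
where $\CMO$ is the closure of $C_c^\infty(\R)$ in the space of functions of
bounded mean oscillation. The three conditions by which Uchiyama \cite{uchi}
described $\CMO$ concern short, distant and long intervals, and they correspond
to $c\to0$, to finite nonzero rates, and to $c\to\pm\infty$. Condition
\eqref{1.cmo} allows transitions which are discontinuous and have no asymptotic
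limits. Restricting the nonlinearity does not weaken it. If \eqref{1.cmo}
fails, then for {\em each} coercive $g$, for instance $g(x)=-x^2$, there is a
bounded Lipschitz $p$ such that the curve $\lb_*$ of $f=g+p$ jumps from a
negative value to positive ones.

The proof does not use hulls or hyperbolicity. From \cite{lnor} and \cite{lno}
we take the use of lower solutions and the change of variables which absorbs a
smooth transition into $p$. The new tools are a bound for the increase of the
bifurcation value in terms of a one-sided mean oscillation of the change in
$\G$, and a converse of this bound. The oscillation is a variant of that of
Mart\'in-Reyes and de la Torre \cite{mato}.

Section \ref{2.sec} collects the basic facts, and Section \ref{3.sec} proves the
bound and its converse. Section \ref{4.sec} contains the characterization, first
for $c\in[0,\infty]$, where the class of transitions is larger, and then for
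$c\in\Rb$. Section \ref{5.sec} treats the joint continuity in $(c,h)$. Section
\ref{6.sec} removes the boundedness of $\G$ in the case of \eqref{1.quad}. Two
lemmas of real analysis are left to Appendix \ref{appendix}.

\section{General results for coercive scalar ODEs}\label{2.sec}
All function spaces are over $\R$, and $\n{\cdot}$ is the norm of $L^\infty$. We
write $\n{G}_S:=\sup_t\int_t^{t+1}|G|$, we denote by $\av{G}_I$ the mean of $G$
on an interval $I$, and we set $G_c(t):=G(c\,t)$ for real $c\neq0$. The set of
bounded Lipschitz functions of $t$ is denoted by $\mP$.

\subsection{The bifurcation value}
A Borel map $f\colon\R^2\to\R$ is {\em admissible} if
\begin{itemize}
\item[\bf f1] on each strip $\R\times[-r,r]$, $f$ is bounded, and Lipschitz in
$x$ uniformly in $t$;
\item[\bf f2] $\lim_{|x|\to\infty}\sup_t f(t,x)=-\infty$.
\end{itemize}
{\em Throughout the paper, $g=g(x)$ is an arbitrary but fixed admissible map
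independent of $t$.} For admissible $f$ and $\G\in L^\infty$, let $\lb^*(f,\G)$
be the infimum of the values $\lb$ for which the Carath\'eodory equation
\begin{equation}\label{2.ecu}
 y'=f(t,y-\G(t))+\lb
\end{equation}
has a bounded solution on $\R$. A {\em lower solution} is a locally absolutely
continuous function which satisfies \eqref{2.ecu} a.e.~with $\le$ in place of $=$.

\begin{prop}\label{2.basic}
\begin{itemize}
\item[\rm(i)] If $f(t,x)+\lb\le-1$ whenever $|x|\ge r$, then every bounded
solution of \eqref{2.ecu} satisfies $\n y\le r+\n\G$.
\item[\rm(ii)] We have
$-\sup f\le\lb^*(f,\G)\le-\inf\{f(t,x)\mid t\in\R,\ |x|\le\n\G\}$. The existence
of a bounded solution, the existence of a bounded lower solution, and the
inequality $\lb\ge\lb^*(f,\G)$ are equivalent.
\item[\rm(iii)] If $\mu\in\R$ and $\Sigma\in\mP$, then
$\lb^*(f+\mu+\Sigma',\G+\Sigma)=\lb^*(f,\G)-\mu$.
\item[\rm(iv)] If $(\G^n)$ is bounded in $L^\infty$ and tends to $\G$ in
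$\Lloc$, then $\lb^*(f,\G)\le\liminf_n\lb^*(f,\G^n)$.
\end{itemize}
\end{prop}
\begin{proof}
Since $y'\le-1$ where $|y|\ge r+\n\G$, a solution which takes a value outside the
stated range is unbounded in one time direction. This gives (i). The change of
variables $y\mapsto y+\Sigma$ gives (iii).

Let $(\G^n)$ be as in (iv) and $\lb_n\to\lb$, and let $y_n$ be uniformly bounded
solutions of the corresponding equations on intervals which exhaust $\R$. They
are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and {\bf f1}, a
subsequence converges to a bounded solution of \eqref{2.ecu}.

If $b$ is a bounded lower solution, the solution with $y_n(-n)=b(-n)$ stays
between $b$ and $\max\{\n b,r+\n\G\}$ on $[-n,\infty)$. So the previous paragraph
provides a bounded solution. The function $0$ is a lower solution when $\lb$ is
the upper bound in (ii), no solution is bounded if $\lb<-\sup f$, and a solution
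for one value of $\lb$ is a lower solution for the larger ones. Finally, (i) and
the previous paragraph show that the infimum is attained, and prove (iv).
\end{proof}

For the concave equations of \cite[Section 3]{lno2}, which include those of
\cite{lno}, a negative, zero or positive value of $\lb^*$ means {\sc case A}, B
or C. We use this fact only to interpret the results.

\subsection{Mean oscillation and mean rise}
For $G\in\Lloc$, $\ell>0$ and $I=[t-\ell,t+\ell]$, we define
\[
 O_\ell(G;t):=\av{|G-\av G_I|}_I\,,\qquad
 R_\ell(G;t):=\frac1{\ell^2}\int_{t-\ell}^t\int_t^{t+\ell}
 \big(G(v)-G(u)\big)^+dv\,du\,,
\]
and we call $O_\ell(G)$ and $R_\ell(G)$ their suprema in $t$. The space $\BMO$
is defined by $\n G_{\BMO}:=\sup_\ell O_\ell(G)<\infty$. A function $G\in\BMO$
belongs to $\CMO$ if
\[
 \lim_{\ell\to0}O_\ell(G)=\lim_{\ell\to\infty}O_\ell(G)=0
 \quad\text{and}\quad
 \lim_{|t|\to\infty}O_\ell(G;t)=0\ \text{ for every }\ell>0\,.
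\]
We work with this definition. Its equivalence with the one in the Introduction
is proved in \cite{uchi}.

Both functionals are subadditive in $G$ and ignore additive constants. For
$c>0$,
\begin{equation}\label{2.scale}
\begin{gathered}
 O_\ell(G_{\pm c};t)=O_{c\ell}(G;\pm ct)\,,\qquad
 R_\ell(G_{\pm c};t)=R_{c\ell}(\pm G;\pm ct)\,.
\end{gathered}
\end{equation}
In addition, for every $\kappa\in\R$,
\begin{equation}\label{2.RO}
 \tfrac23\,O_\ell(G;t)\le R_\ell(G;t)+R_\ell(-G;t)\le2\,O_\ell(G;t)
 \le\frac2\ell\int_{t-\ell}^{t+\ell}|G-\kappa|\,.
\end{equation}
Indeed, the sum in \eqref{2.RO} is the mean $Q$ of $|G(v)-G(u)|$ for $u,v$ in
different halves of $I$. The mean for $u,v$ in the same half is at most $2Q$.
So the mean on $I\times I$, which dominates $O_\ell(G;t)$, is at most $3Q/2$.
The other two bounds follow from the triangle inequality. In particular,
\begin{equation}\label{2.sub}
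 O_\ell(G;t)\le2\,(\ell'/\ell)\,O_{\ell'}(G;t)\qquad\text{if }\ell\le\ell'.
\end{equation}
Countably many squares $[t-\ell,t]\times[t,t+\ell]$ cover $\{u<v\}$. Hence
$R_\ell(G)=0$ for all $\ell$ if and only if $G$ agrees a.e.~with a nonincreasing
function.

Given $G\in L^\infty$ and $\ell>0$, we set, for $j\in\Z$,
\begin{equation}\label{2.cells}
\begin{gathered}
 I_j:=[j\ell,(j+1)\ell)\,,\qquad \theta_j:=\av G_{I_{j-1}}\,,\\
 \Delta_j:=\theta_j-\theta_{j+1}\,,\qquad e_j:=\av{|G-\theta_j|}_{I_j}\,.
\end{gathered}
\end{equation}
Jensen's inequality gives $\av{(G-\theta_j)^+}_{I_j}\le R_\ell(G)$. Since
$\av{G-\theta_j}_{I_j}=-\Delta_j$ and $|x|=2x^+-x$, we get
\begin{equation}\label{2.key}
 \Delta_j\ge-R_\ell(G)\qquad\text{and}\qquad
 |\Delta_j|\le e_j\le\Delta_j+2R_\ell(G)\,.
\end{equation}

Finally, we call $G\in L^\infty$ {\em regular} if it is the $\n\cdot_S$-limit of
a uniformly bounded sequence of $C^2$ functions, each one with bounded first and
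second derivatives. Regular functions form a vector space invariant under
dilations. By mollification, a bounded function which is constant on each $I_j$
is regular. By Lemma \ref{A.comp}, so is every $G\in L^\infty$ with
$\lim_{\ell\to0}R_\ell(G)=0$, and hence every bounded monotone function.

\section{Variation of the bifurcation value with the transition}\label{3.sec}
\subsection{A one-sided estimate}
According to \eqref{2.key}, a function with small mean rise can oscillate on a
cell only by as much as its means drop. In the next proof, the drop compensates
for the oscillation.

\begin{teor}\label{3.comp}
Let $f$ be admissible and $K>0$. There exists $\ell_0>0$ such that, if
$\n\G\le K$, $\n\Psi\le K$ and $0<\ell\le\ell_0$, then
\[
 \lb^*(f,\Psi)\le\lb^*(f,\G)+\frac2\ell\,R_\ell(\Psi-\G)\,.
\]
In particular, $|\lb^*(f,\Psi)-\lb^*(f,\G)|\le(4/\ell)\,O_\ell(\Psi-\G)$.
\end{teor}
\begin{proof}
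Let $b$ be a bounded solution of \eqref{2.ecu} for $\lb=\lb^*(f,\G)$. By
Proposition \ref{2.basic}(i) and (ii), $\n{b-\G}\le B$ for a constant
$B=B(f,K)$. Let $L>0$ be a Lipschitz constant of $f$ in $x$ for $|x|\le B+10K$,
and take $\ell_0:=1/(3L)$. We put $G:=\Psi-\G$ and $R:=R_\ell(G)$, use the
notation \eqref{2.cells}, and define
\[
 w(t):=\theta_j-\frac{t-j\ell}{\ell}\,\Delta_j
 -L\int_{j\ell}^t\big(|G(s)-\theta_j|-e_j\big)\,ds\qquad\text{for }t\in I_j\,.
\]
The left limit of $w$ at $(j+1)\ell$ is $\theta_{j+1}$, so $w$ is Lipschitz on
$\R$. On $I_j$ we have $|w-\theta_j|\le|\Delta_j|+L\ell e_j\le4e_j/3$. Since
$e_j\le2\n G$, this gives $\n{w-G}\le5\n G\le10K$. By \eqref{2.key}, a.e.~on
$I_j$,
\[
\begin{split}
 w'+L|w-G|&\le-\Delta_j/\ell+Le_j+L|w-\theta_j|\le-\Delta_j/\ell+3Le_j\\
 &\le-(1/\ell-3L)\,\Delta_j+6LR\le(1/\ell+3L)\,R\le2R/\ell\,.
\end{split}
\]
The bounded function $z:=b+w$ satisfies $z-\Psi=(b-\G)+(w-G)$. Therefore
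\[
 z'\le f(t,z-\Psi)+L|w-G|+w'+\lb\le f(t,z-\Psi)+\lb+2R/\ell\,,
\]
and Proposition \ref{2.basic}(ii) proves the first inequality. The second one
follows from \eqref{2.RO}.
\end{proof}

\begin{nota}
Thus $\lb^*(f,\Psi)\le\lb^*(f,\G)$ whenever $\Psi-\G$ is nonincreasing. This
extends the inequality of \cite[Theorem 3.7]{lno} to all admissible $f$ and all
bounded measurable transitions.
\end{nota}

\subsection{The converse}
The next result shows that the mean rise is the exact obstruction to upper
semicontinuity.

\begin{teor}\label{3.conv}
Let $\G$ be regular and let $(G^n)$ be bounded in $L^\infty$. Then
$\lim_nR_\ell(G^n)=0$ for every $\ell>0$ if and only if
\begin{equation}\label{3.usc}
 \limsup_{n\to\infty}\lb^*(g+p,\G_k+G^n_k)\le\lb^*(g+p,\G_k)
 \qquad\text{for all }p\in\mP\text{ and }k>0\,.
\end{equation}
\end{teor}
\begin{proof}
The ``only if'' part follows from Theorem \ref{3.comp} and \eqref{2.scale}.
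Assume \eqref{3.usc}.

\smallskip
{\sc Step 1}. We reduce the problem to $\G=0$. Fix $p$ and $k$. Let $\Sigma$ run
through a sequence which approximates $\G_k$ as in the definition of regularity,
and put $E:=\G_k-\Sigma$. We apply \eqref{3.usc} to $p+\Sigma'\in\mP$ and use
Proposition \ref{2.basic}(iii) to get
\[
 \limsup_{n\to\infty}\lb^*(g+p,E+G^n_k)\le\lb^*(g+p,E)\,.
\]
By Theorem \ref{3.comp} and \eqref{2.RO}, replacing $E$ by $0$ changes each side
by at most $C\n E_S$, where $C$ is independent of $n$ and $\Sigma$. Hence
\eqref{3.usc} holds with $\G=0$. This property passes to subsequences and to
the sequences $(G^n_\ell)$, so it suffices to prove that
$\delta:=\limsup_nR_1(G^n)$ is zero. We may assume that $R_1(G^n;t_n)\to\delta$
for some points $t_n$. Let $K:=\sup_n\n{G^n}$.

\smallskip
{\sc Step 2}. We construct a forcing term. Adding a constant to $g$, we assume
that $\max g=0$. Let $m_-\le m_+$ be the least and the greatest zeros of $g$,
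and $C_0:=\max_{[m_-,m_+]}|g|$. Fix $\eta\in(0,1)$ and a smooth nonincreasing
function $\beta$ equal to $m_+$ on $(-\infty,-\eta]$ and to $m_-$ on
$[\eta,\infty)$. For $T>1$, let $b$ be the smooth $4T$-periodic function given
by $\beta(t)$ on $[-T,T]$ and by $\beta(2T-t)$ on $[T,3T]$. Then
$p:=b'-g(b)$ belongs to $\mP$, and $\lb^*(g+p,0)\le0$ because $b$ is a bounded
solution. Moreover, $\n p\le\n{\beta'}+C_0$, and
\begin{equation}\label{3.pulse}
 p(t)=0\ \text{ if }\eta\le|t|\le T\,,\qquad
 \int_{-\eta}^\eta p\le m_--m_++2\eta C_0\,.
\end{equation}

Along a subsequence, there are $s_*\in\R$ and $s_n\in s_*+4T\Z$ with
$Tt_n-s_n\to0$. Put $F^n(t):=G^n((t+s_n)/T)$. We have
$R_T(F^n;Tt_n-s_n)=R_1(G^n;t_n)$, and $t\mapsto R_T(F^n;t)$ has Lipschitz
constant $4K/T$. So $R_T(F^n;0)\to\delta$. A time translation gives
$\lb^*(g+p,F^n)=\lb^*(g+p(\cdot-s_*),G^n_{1/T})$, and hence {\sc Step 1} shows
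that $\mu_n:=\max\{\lb^*(g+p,F^n),0\}$ tends to $0$.

\smallskip
{\sc Step 3}. We estimate $R_T(F^n;0)$. Take $n$ with $\mu_n\le1$ and a bounded
solution $y$ of $y'=g(y-F^n)+p+\mu_n$, and put $x:=y-F^n$. Proposition
\ref{2.basic}(i) gives $\n y\le B$, with $B$ independent of $n$ and $T$. Since
$g<0$ outside $[m_-,m_+]$, there is $C_1$, also independent of $n$ and $T$, with
\[
 \operatorname{dist}(\xi,[m_-,m_+])\le\eta+C_1|g(\xi)|\qquad\text{if }|\xi|\le B+K\,.
\]
Integrating the equation on $[-T,-\eta]$ and on $[\eta,T]$, we get
\[
 \int_{\eta\le|t|\le T}|g(x(t))|\,dt\le4B+2\mu_nT\,.
\]
For a.e.~$u\in[-T,-\eta]$ and $v\in[\eta,T]$, the inequality $y'\le p+\mu_n$ and
\eqref{3.pulse} yield
\[
\begin{split}
 F^n(v)-F^n(u)&\le(x(u)-m_+)+(m_--x(v))+2\eta C_0+2\mu_nT\\
 &\le2\eta+C_1|g(x(u))|+C_1|g(x(v))|+2\eta C_0+2\mu_nT\,.
\end{split}
\]
The rest of $[-T,0]\times[0,T]$ contributes at most $4K\eta/T$ to $R_T(F^n;0)$.
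We average and let $n\to\infty$ to obtain
$\delta\le(2+2C_0+4K)\,\eta+4BC_1/T$. Letting first $T\to\infty$ and then
$\eta\to0$ gives $\delta=0$.
\end{proof}

\section{Rate-induced tipping for measurable transitions}\label{4.sec}
Given $\G\in\Lloc$ and $d\in\R$, we define
\[
 \G_0:=0\,,\qquad\G_{\pm\infty}:=\pm\frac d2\,\sgn\,,\qquad
 H:=\G-\frac d\pi\arctan\,.
\]
If $\G\in L^\infty$ and $f$ is admissible, the {\em bifurcation curve} of
\eqref{1.gen} is $\lb_*(c):=\lb^*(f,\G_c)$, for $c\in\Rb$. Adding a constant to
a transition does not change $\lb^*$. So this is the curve of \cite{lno} when
$\G$ has limits $\gamma_\pm$ and $d=\gamma_+-\gamma_-$. The relevant conditions
are:
\begin{itemize}
\item[\bf h1] $R_\ell(H)\to0$ as $\ell\to0$ and as $\ell\to\infty$;
\item[\bf h2] $O_\ell(H;t)\to0$ as $|t|\to\infty$, for every $\ell>0$;
\item[\bf h3] $O_\ell(H;0)\to0$ as $\ell\to0$ and as $\ell\to\infty$.
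\end{itemize}

Let $c_0\in\{0,\infty\}$ and $c\in(0,\infty)$. Then
$\G_c-\G_{c_0}=(\G-\G_{c_0})_c$. The function $D:=\G-\G_{c_0}-H$ is Lipschitz if
$c_0=0$, and is bounded with limit $0$ at $\pm\infty$ if $c_0=\infty$. In both
cases $O_\ell(D)\to0$ as $\ell\to c_0$. So \eqref{2.scale} and \eqref{2.RO}
give, as $c\to c_0$,
\begin{equation}\label{4.ends}
 R_\ell(\G_c-\G_{c_0})=R_{c\ell}(H)+o(1)\,,
 \quad\text{and likewise for $O_\ell(\cdot)$ and $O_\ell(\cdot\,;0)$.}
\end{equation}
We combine this with Lemma \ref{A.dil}(i), and use \eqref{2.scale} for negative
rates. The result, valid also for unbounded $\G$, is that
\begin{equation}\label{4.cmo}
 H\in\CMO\ \Longrightarrow\ \lim_{c\to c_0}O_\ell(\G_c-\G_{c_0})=0
 \quad\text{for all }c_0\in\Rb\text{ and }\ell>0\,.
\end{equation}

\subsection{Nonnegative rates}
\begin{teor}\label{4.pos}
Let $\G\in L^\infty$ and $d\in\R$, and consider $\lb_*$ on $[0,\infty]$.
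\begin{itemize}
\item[\rm(i)] If {\bf h1} and {\bf h2} hold, then $\lb_*$ is upper
semicontinuous for every admissible $f$. Conversely, they hold if $\lb_*$ is
upper semicontinuous for all $f=g+p$ with $p\in\mP$.
\item[\rm(ii)] If {\bf h1}, {\bf h2} and {\bf h3} hold, then $\lb_*$ is
continuous for every admissible $f$. Conversely, they hold if $\lb_*$ is
continuous for all $f=g+p$ with $p\in\mP$.
\end{itemize}
\end{teor}
\begin{proof}
(i) Under {\bf h1} and {\bf h2}, \eqref{4.ends} and Lemma \ref{A.dil}(i) show
that $R_\ell(\G_c-\G_{c_0})\to0$ as $c\to c_0$, for every $c_0\in[0,\infty]$.
Theorem \ref{3.comp} gives the upper semicontinuity.

Conversely, let $c_n\to c_0$ and assume that $\G_{c_0}$ is regular. For the
function $\G_{c_0}$ and the sequence $G^n:=\G_{c_n}-\G_{c_0}$, condition
\eqref{3.usc} follows from the upper semicontinuity at the points $kc_0$. So
$R_\ell(G^n)\to0$ for every $\ell$. This applies to $c_0=0$ and $c_0=\infty$,
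and proves {\bf h1} by \eqref{4.ends}. In particular $R_\ell(\G)\to0$ as
$\ell\to0$, so that $\G$ is regular. We can now take $c_0=1$, and Lemma
\ref{A.dil}(ii) gives {\bf h2}.

\smallskip
(ii) Assume the three conditions. If $0<c_0<\infty$, then $\G_c\to\G_{c_0}$ in
$\Lloc$ as $c\to c_0$. If $c_0\in\{0,\infty\}$, then {\bf h3} and \eqref{4.ends}
give the same convergence after subtracting the bounded constants
$\av{\G_c-\G_{c_0}}_{[-1,1]}$. By Proposition \ref{2.basic}(iv), $\lb_*$ is lower
semicontinuous, and by (i) it is continuous.

For the converse, only {\bf h3} remains to be proved. Let $c_n\in(0,\infty)$
tend to $c_0\in\{0,\infty\}$, and put $G^n:=\G_{c_n}-\G_{c_0}$. We know that
$R_\ell(G^n)\to0$ for every $\ell$. By Lemma \ref{A.comp}, a subsequence
converges in $\Lloc$ to a bounded function $\Phi$, which we can take
nonincreasing. In view of \eqref{4.ends}, it suffices to show that $\Phi$ is
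constant.

Fix $M>0$. Let $S$ be equal to $\Phi$ on $[-M,M]$ and to $\Phi(\pm M)$ for
$\pm t\ge M$. Both $S$ and $\Phi-S$ are nonincreasing. Hence
$R_\ell(G^n-S;t)\le R_\ell(G^n-\Phi;t)$, which tends to $0$ uniformly for
$|t|\le M+\ell$. For the other values of $t$, $R_\ell(G^n-S;t)=R_\ell(G^n;t)$.
So $R_\ell(G^n-S)\to0$ for every $\ell$. Since
$\G_{kc_n}=\G_{c_0}+S_k+(G^n-S)_k$, the continuity at $c_0$ and Theorem
\ref{3.comp} give
\[
 \lb^*(g+p,\G_{c_0})=\lim_{n\to\infty}\lb^*(g+p,\G_{kc_n})
 \le\lb^*(g+p,\G_{c_0}+S_k)
\]
for all $p\in\mP$ and $k>0$. This is \eqref{3.usc} for the regular function
$\G_{c_0}+S$ and the constant sequence $-S$. By Theorem \ref{3.conv}, $-S$ is
also nonincreasing up to a null set. So $S$ is a.e.~constant for every $M$, and
so is $\Phi$.
\end{proof}

\subsection{The whole range of rates}
\begin{teor}\label{4.all}
Let $\G\in L^\infty$ and $d\in\R$. The following assertions are equivalent:
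\begin{itemize}
\item[\rm(a)] $\G-(d/\pi)\arctan\in\CMO$;
\item[\rm(b)] $\lb_*$ is continuous on $\Rb$ for every admissible $f$;
\item[\rm(c)] the set $\{c\in\Rb\mid\lb_*(c)<0\}$ is open for every $f=g+p$ with
$p\in\mP$.
\end{itemize}
\end{teor}
\begin{proof}
Theorem \ref{3.comp} and \eqref{4.cmo} prove (a)$\Rightarrow$(b), and
(b)$\Rightarrow$(c) is clear. Assume (c). Since constants can be added to $p$,
each of these curves is upper semicontinuous. Its restriction to $[-\infty,0]$
is, after the change $c\mapsto-c$, the curve of the data $\G_{-1}$ and $-d$, for
which $H$ becomes $H_{-1}$. We apply Theorem \ref{4.pos}(i) to both half-lines.
Using \eqref{2.scale}, we get {\bf h2}, and $R_\ell(\pm H)\to0$ as $\ell\to0$
and as $\ell\to\infty$. Now \eqref{2.RO} gives (a).
\end{proof}

\begin{notas}\label{4.notas}
1.~If (a) fails, the proof and the addition of a constant provide $p\in\mP$,
$\ep>0$ and $c_n\to c_0$ with $\lb_*(c_0)<-\ep$ and $\lb_*(c_n)>\ep$. For
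\eqref{1.quad}, this is a rate in {\sc case A} which is a limit of rates in
{\sc case C}.

2.~Under the hypotheses of \cite{lno}, $H$ is continuous and tends to $0$ at
$\pm\infty$, so $H\in\CMO$. Further examples are $H(t)=\phi(\log|t|)$, where
$\phi$ is Lipschitz and $\phi'(s)\to0$ as $|s|\to\infty$. Indeed, $H\in\BMO$
because $\log|t|\in\BMO$. For $M\ge2$, we have $O_\ell(H;t)\le C/M$ if
$|t|\ge M\ell$, and otherwise
\[
 O_\ell(H;t)\le\int_{-M-1}^{M+1}|\phi(\log\ell+\log|s|)-\phi(\log\ell)|\,ds\,,
\]
which tends to $0$ as $\ell\to0$ or $\ell\to\infty$ by dominated convergence.
So (a) holds, with $d=\pi$, for
$\G(t)=\arctan t+\sin\sqrt{1+|\log|t||}$, which has no limit at $0$ or at
$\pm\infty$.

3.~The transitions $\sin t$ and $\sin\log(1+t^2)$ violate {\bf h2} and {\bf h1}
respectively, for every $d$. The transition $-\sgn(t-1)$, with $d=-2$, satisfies
{\bf h1}--{\bf h3} but not (a). So the classes in Theorems \ref{4.pos}(ii) and
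\ref{4.all} are different.

4.~The form of $\G_\infty$ is forced. Suppose that $\Psi\in L^\infty$ and that
$\lb^*(f,\G_c)\to\lb^*(f,\Psi)$ as $c\to\infty$ for every admissible $f$. For
$f^k(t,x):=kf(kt,x)$, a change of time gives $\lb^*(f^k,G_k)=k\,\lb^*(f,G)$. It
follows that $\lb^*(f,\Psi_k)$ is independent of $k>0$, for every $f$. The choice
$f(t,x)=g(x+\Psi_{jk}(t))+p(t)$ gives
$\lb^*(g+p,(\Psi-\Psi_j)_k)=\lb^*(g+p,0)$ for $j,k>0$. By Theorem \ref{3.conv},
$\Psi-\Psi_j$ is nonincreasing. So is $\Psi_j-\Psi=(\Psi-\Psi_{1/j})_j$. Hence
$\Psi_j-\Psi$ is a constant, which vanishes because $\Psi$ is bounded. Thus
$\Psi$ is constant on each half-line.
\end{notas}

\section{Piecewise constant transitions}\label{5.sec}
Let $\G\colon\Rb\to\R$ be a bounded Borel function, with arbitrary values
$\gamma_\pm:=\G(\pm\infty)$. Put $[t]_h:=h\lfloor t/h\rfloor$ for $h>0$ and
$[t]_0:=t$. With the convention $\pm\infty\cdot0=0$, the two-parameter family of
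\cite[Section 5]{lno} is $\G^h_c(t):=\G(c\,[t]_h)$. For this family, all the
restrictions of \cite{lno} on $f$ can be replaced by admissibility, while those
on $\G$ turn out to be necessary.

\begin{teor}\label{5.point}
The following assertions are equivalent:
\begin{itemize}
\item[\rm(a)] $\G$ is continuous on $\R$ and $\lim_{t\to\pm\infty}\G(t)=\gamma_\pm$;
\item[\rm(b)] $(c,h)\mapsto\lb^*(f,\G^h_c)$ is continuous on
$\Rb\times[0,\infty)$ for every admissible $f$;
\item[\rm(c)] $c\mapsto\lb^*(g+p,\G^h_c)$ is upper semicontinuous on $\Rb$ for
all $p\in\mP$ and $h>0$.
\end{itemize}
\end{teor}
\begin{proof}
Assume (a), and let $(c,h)\to(c_0,h_0)$. To get (b) from Theorem \ref{3.comp},
we check that $O_\ell(\G^h_c-\G^{h_0}_{c_0})\to0$. If $c_0=0$, this quantity is
at most $\omega(|c|(2\ell+h))$, where $\omega$ is the modulus of continuity of
$\G$. If $c_0\ne0$, then $\G^h_c(t)-\G^{h_0}_{c_0}(t)\to0$ as $|t|\to\infty$,
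uniformly for $(c,h)$ near $(c_0,h_0)$. For $t\notin h_0\Z$ we have
$[t]_h\to[t]_{h_0}$, with $[t]_h=0$ eventually if $[t]_{h_0}=0$. Hence
$\G^h_c(t)\to\G^{h_0}_{c_0}(t)$ for a.e.~$t$. Dominated convergence gives
$\n{\G^h_c-\G^{h_0}_{c_0}}_S\to0$, which suffices by \eqref{2.RO}.

Clearly (b) implies (c). Assume (c), let $c_n\to c_0$ in $\Rb$, and put
$G^n:=\G^1_{c_n}-\G^1_{c_0}$. The function $\G^1_{c_0}$ is regular, and
$(\G^1_c)_k=\G^{1/k}_{kc}$. So Theorem \ref{3.conv} gives $R_1(G^n)\to0$. Since
$G^n=0$ on $[0,1)$,
\[
 R_1(G^n;1)=\big(\G(c_n)-\G(c_0)\big)^+,\qquad
 R_1(G^n;0)=\big(\G(-c_0)-\G(-c_n)\big)^+.
\]
Thus $\G$ is upper semicontinuous at $c_0$ and lower semicontinuous at $-c_0$,
for every $c_0\in\Rb$. This is (a).
\end{proof}

The smaller class in Theorem \ref{5.point} is due only to the use of point
values. Let $E_hG$ be equal to the mean of $G$ on each interval $[jh,(j+1)h)$
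if $h>0$, and $E_0G:=G$. We return to the notation of Section \ref{4.sec}.

\begin{teor}\label{5.mean}
Let $\G\in L^\infty$ and $d\in\R$. The map $(c,h)\mapsto\lb^*(f,E_h\G_c)$ is
continuous on $\Rb\times[0,\infty)$ for every admissible $f$ if and only if
$H\in\CMO$.
\end{teor}
\begin{proof}
Necessity follows from Theorem \ref{4.all} by taking $h=0$. Let $H\in\CMO$ and
$(c,h)\to(c_0,h_0)$, with $h\le h_1:=h_0+1$. The integral of $|E_hG-\kappa|$ on
$[t-\ell,t+\ell]$ is at most that of $|G-\kappa|$ on $[t-\ell-h_1,t+\ell+h_1]$.
So
\[
 O_\ell(E_hG;t)\le2\,(1+h_1/\ell)\,O_{\ell+h_1}(G;t)\,.
\]
By \eqref{4.cmo}, $O_\ell(E_h\G_c-E_h\G_{c_0})\to0$. The same inequality and
{\bf h2} show that $O_\ell(E_h\G_{c_0}-E_{h_0}\G_{c_0};t)\to0$ as
$|t|\to\infty$, uniformly in $h$. This last quantity also tends to $0$ as
$h\to h_0$, uniformly for bounded $t$, because $E_h\G_{c_0}\to E_{h_0}\G_{c_0}$
a.e.~and boundedly. Theorem \ref{3.comp} completes the proof.
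\end{proof}

\section{The quadratic equation with unbounded transitions}\label{6.sec}
For $p\in L^\infty$, the equation
\begin{equation}\label{6.ecu}
 y'=-(y-G(t))^2+p(t)+\lb
\end{equation}
is of Carath\'eodory type exactly when $G\in L^2_{\rm loc}$. Let
$\ls(p,G)\in\Rb$ be the infimum of the values $\lb$ for which it has a solution
defined on $\R$. If $G$ is bounded, such solutions are bounded
\cite[Theorem 2.5(iii)]{lno}, and so $\ls(p,G)=\lb^*(-x^2+p,G)$. We use the
seminorm
\[
 N(G):=\sup_{|I|=2}\av{|G-\av G_I|^2}_I^{1/2}\ge O_1(G)\,.
\]
By the John--Nirenberg theorem \cite{joni},
$\av{|G-\av G_I|^4}_I^{1/4}\le C\n G_{\BMO}$ for every interval $I$. So
H\"older's inequality gives
\begin{equation}\label{6.JN}
 N(G)\le C\,O_1(G)^{1/3}\,\n G_{\BMO}^{2/3}\,.
\end{equation}

\begin{prop}\label{6.prop}
\begin{itemize}
\item[\rm(i)] If \eqref{6.ecu} has a lower solution on $\R$, then it has a
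solution on $\R$.
\item[\rm(ii)] For each $K>0$, the map $\ls(p,\cdot)$ is bounded, and Lipschitz
with respect to $N$, on $\{G\mid N(G)\le K\}$.
\item[\rm(iii)] If $0<\mu\le1$, $\ls(0,G)<\mu$ and $\ls(0,G_{-1})<\mu$, then
$N(G)\le12\,\mu^{1/4}$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $b$ be the lower solution. The solution with $y_n(-n)=b(-n)$ exists on
$[-n,\infty)$, where $b\le y_n\le y_{n+1}$. It satisfies
$y_n'\le-y_n^2/2+\varphi$ for $\varphi:=G^2+\n p+|\lb|$. Given $t\ge1-n$, the
function $z(s):=y_n(s)-\int_{t-1}^s\varphi$ is nonincreasing on $[t-1,t]$, and
$z'\le-z^2/2$ where $z>0$. Hence $z(t)\le2$. So $(y_n)$ is locally uniformly
bounded, and its limit solves \eqref{6.ecu} by dominated convergence.

(ii) Let $N:=N(G)$, $a_j:=\av G_{[j,j+1]}$ and $v_j:=\int_j^{j+1}(G-a_j)^2$.
Then $|a_{j+1}-a_j|\le2N$ and $v_j\le2N^2$. The formula
\[
 w(t):=a_j+(t-j)(a_{j+1}-a_j)-2\int_j^t\big((G-a_j)^2-v_j\big)\,,\qquad t\in[j,j+1]\,,
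\]
defines a locally absolutely continuous function, with
$|w-a_j|\le A:=2N+4N^2$ on $[j,j+1]$. Since $(w-G)^2\le2(w-a_j)^2+2(G-a_j)^2$,
we get $w'+(w-G)^2\le A+2A^2$. By (i), $\ls(p,G)\le\n p+A+2A^2$.

The map $(y,G)\mapsto-(y-G)^2$ is concave. So, by (i), the pairs $(G,\lb)$ for
which \eqref{6.ecu} has a global solution form a convex set. Hence
$\ls(p,G)\ge2\ls(p,0)-\ls(p,-G)$, and $\ls(p,\cdot)$ is convex and bounded on
every ball of $N$. It is therefore Lipschitz on every ball.

(iii) By (i) and a time reversal, there are global solutions of
$y_1'=\mu-(y_1-G)^2$ and $y_2'=(y_2-G)^2-\mu$. Their difference $w:=y_1-y_2$
satisfies
\[
 w'=2\mu-(y_1-G)^2-(y_2-G)^2\le2\mu-w^2/2\,.
\]
As $w$ blows up in neither time direction, $|w|\le2\sqrt\mu$. If $|I|=2$,
integrating the equality gives $\int_I(y_1-G)^2\le8\sqrt\mu$, and then
$\int_I|y_1'|\le10\sqrt\mu$. Thus $N(G)\le2\mu^{1/4}+10\sqrt\mu$.
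\end{proof}

\begin{teor}\label{6.teor}
Let $\G\in L^2_{\rm loc}$ and $d\in\R$, and put $\lb_*(c):=\ls(p,\G_c)$ for
$c\in\Rb$.
\begin{itemize}
\item[\rm(i)] For each $p\in L^\infty$, $\lb_*$ is bounded if and only if
$\G\in\BMO$.
\item[\rm(ii)] If $H\in\CMO$, then $\lb_*$ is finite and continuous for every
$p\in L^\infty$. Conversely, if $\lb_*$ is upper semicontinuous for every
$p\in\mP$, then $H\in\CMO$.
\end{itemize}
\end{teor}
\begin{proof}
(i) The $\BMO$ seminorm is invariant under dilations, so sufficiency follows
from \eqref{6.JN} and Proposition \ref{6.prop}(ii). If $\lb_*$ is bounded,
Proposition \ref{6.prop}(i) gives $M>0$ with
$\ls(0,\G_c)\le\lb_*(c)+\n p<M^2$ for all $c$. The change $y\mapsto ky_k$ shows
that $\ls(0,kG_k)=k^2\ls(0,G)$ for $k>0$. Hence $\ls(0,\G_c/M)<1$ for all $c$.
By Proposition \ref{6.prop}(iii), $O_c(\G)\le N(\G_c)\le12M$ for all $c>0$.

(ii) Sufficiency follows from \eqref{4.cmo}, \eqref{6.JN} and Proposition
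\ref{6.prop}(ii). For the converse, the upper semicontinuity at $c=0$ for $p=0$
and Proposition \ref{6.prop}(iii) give $N(\G_c)\to0$ as $c\to0$. For small
$\ep>0$, let $\Sigma$ be the convolution of $\G$ with a smooth probability
density supported in $[-\ep,\ep]$. Then $\Sigma'$ and $\Sigma''$ are bounded,
since $O_\ep(\G)<\infty$. If $J\subset J'$ are concentric intervals of lengths
$2\ep$ and $4\ep$, then
\[
 \int_J|\G-\Sigma|^2\le4\int_{J'}|\G-\av\G_{J'}|^2\le16\,\ep\,N(\G_{2\ep})^2.
\]
So $\sup_t\int_t^{t+1}|\G-\Sigma|^2\to0$ as $\ep\to0$. By dilation, each
$\G_{c_0}$ with $0<c_0<\infty$ has approximations of this kind, and clearly so
does $\G_\infty$.

Fix $c_0\in(0,\infty]$ and $\mu\in(0,1]$. By Proposition \ref{6.prop}(ii), we
can choose an approximation $\Sigma$ of $\G_{c_0}$ such that, for
$E:=\G_{c_0}-\Sigma$, the numbers $N(E)$, $\ls(0,E)$ and $\ls(0,E_{-1})$ are
less than $\mu$. We have
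\[
 \ls(0,\G_c-\Sigma)=\ls(\Sigma',\G_c)\,,\qquad
 \ls(0,(\G_c-\Sigma)_{-1})=\ls((\Sigma_{-1})',\G_{-c})\,.
\]
By the upper semicontinuity at $c_0$ and at $-c_0$, both values are less than
$\mu$ for $c$ near $c_0$. Then $N(\G_c-\G_{c_0})\le12\mu^{1/4}+\mu$.

We have shown that $O_1(\G_c-\G_{c_0})\to0$ as $c\to c_0$, for all
$c_0\in[0,\infty]$. By \eqref{4.ends}, $O_\ell(H)\to0$ as $\ell\to0$ and as
$\ell\to\infty$, and then $H\in\BMO$ by \eqref{2.sub}. Moreover,
$O_\ell(\G_c-\G)=O_1(\G_{c\ell}-\G_\ell)\to0$ as $c\to1$. Lemma \ref{A.dil}(ii)
gives {\bf h2}, and so $H\in\CMO$.
\end{proof}

\begin{nota}
The substitution $y-G=u'/u$ relates \eqref{6.ecu} to the Schr\"odinger operator
with potential $p-G'$ (see \cite{kpst}). In that language, Theorem
\ref{6.teor}(i) corresponds to a known result of Maz'ya and Verbitsky
\cite{mave}: an inequality $|\langle Vu,u\rangle|\le C\n{u'}_{L^2}\n u_{L^2}$
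holds exactly when $V$ is the derivative of a $\BMO$ function. We include (i)
because it is the sharp form of the boundedness assertion of
\cite[Theorem 5.3]{lno}; the new statement is (ii).
\end{nota}

\appendix
\section{Compactness and dilations}\label{appendix}
The two lemmas below use only \eqref{2.scale}--\eqref{2.key} and the
definitions.

\begin{lema}\label{A.comp}
If $G\in L^\infty$ and $\lim_{\ell\to0}R_\ell(G)=0$, then $G$ is regular. If
$(G^n)$ is bounded in $L^\infty$ and $\lim_nR_\ell(G^n)=0$ for every $\ell>0$,
then a subsequence converges in $\Lloc$.
\end{lema}
\begin{proof}
For $\ell\le1$, let $G^{[\ell]}$ be equal to $\theta_j$ on $I_j$, with the
notation \eqref{2.cells}. An interval of length $1$ is covered by at most
$3/\ell$ consecutive cells. We add the bounds \eqref{2.key} over these cells.
The sum of the $\Delta_j$ telescopes, and so
\[
 \n{G-G^{[\ell]}}_S\le6\,R_\ell(G)+2\,\ell\,\n G\,.
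\]
Mollifying $G^{[\ell]}$ proves the first assertion. On a compact interval $J$,
and for fixed $\ell$, the functions $(G^n)^{[\ell]}$ form a bounded subset of a
finite-dimensional space. So the same inequality shows that $(G^n)$ is totally
bounded in $L^1(J)$, and a diagonal argument proves the second assertion.
\end{proof}

\begin{lema}\label{A.dil}
Let $\G\in\BMO$.
\begin{itemize}
\item[\rm(i)] If {\bf h2} holds, then $O_\ell(\G_c-\G_{c_0})\to0$ as $c\to c_0$,
for all $\ell,c_0\in(0,\infty)$.
\item[\rm(ii)] If $\G$ is a $\n\cdot_S$-limit of Lipschitz functions and
$R_\ell(\G_c-\G)\to0$ as $c\to1$ for every $\ell>0$, then {\bf h2} holds.
\end{itemize}
\end{lema}
\begin{proof}
Note that $H$ can be replaced by $\G$ in {\bf h2}.

(i) We have $O_\ell(\G_c-\G_{c_0};t)\le O_{c\ell}(\G;ct)+O_{c_0\ell}(\G;c_0t)$.
By {\bf h2} and \eqref{2.sub}, this tends to $0$ as $|t|\to\infty$, uniformly
for $c\in[c_0/2,2c_0]$. For bounded $t$, we use \eqref{2.RO} and the convergence
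$\G_c\to\G_{c_0}$ in $\Lloc$.

(ii) Let $|t_n|\to\infty$ and $\Phi^n:=\G(t_n+\cdot)-\av\G_{[t_n,t_n+1]}$. For
Lipschitz $\G$, this sequence is totally bounded in $L^1(J)$ for each compact
interval $J$, and the property passes to $\n\cdot_S$-limits. So a subsequence
converges in $\Lloc$ to some $\Phi\in\BMO$. It suffices to show that $\Phi$ is
constant. Fix $s\ne0$ and put $c_n:=1+s/t_n$. Then, in $\Lloc$,
\[
 (\G_{c_n}-\G)(t_n+t)=\Phi^n(s+c_nt)-\Phi^n(t)\longrightarrow\Phi(s+t)-\Phi(t)\,.
\]
By hypothesis, this limit is nonincreasing. The same holds for $-s$, and a
translation shows that $\Phi(t)-\Phi(s+t)$ is nonincreasing as well. So
$\Phi(s+\cdot)-\Phi$ is a constant $\alpha$, and $\Phi(t)-\alpha t/s$ is
periodic. If $\alpha\ne0$, then $O_\ell(\Phi;0)\to\infty$ as $\ell\to\infty$,
which contradicts $\Phi\in\BMO$. Hence $\Phi$ is invariant under all
translations, and so it is constant.
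\end{proof}

\begin{thebibliography}{99}
\bibitem{aspw} P. Ashwin, C. Perryman, S. Wieczorek, Parameter shifts for
nonautonomous systems in low dimension: bifurcation- and rate-induced tipping,
{\em Nonlinearity} {\bf 30} (2017), 2185--2210.
\bibitem{awvc} P. Ashwin, S. Wieczorek, R. Vitolo, P. Cox, Tipping points in
open systems: bifurcation, noise-induced and rate-dependent examples in the
climate system, {\em Phil. Trans. R. Soc. A} {\bf 370} (2012), 1166--1184.
\bibitem{belu} C. Beekmann, K. Lux-Gottschalk, Optimal control of nonautonomous
saddle node bifurcations, arXiv:2607.10217 (2026).
\bibitem{dno} J. Due\~nas, C. N\'u\~nez, R. Obaya, Critical transitions for
asymptotically concave or d-concave nonautonomous differential equations with
applications in ecology, {\em J. Nonlinear Sci.} {\bf 34} (2024).
\bibitem{joni} F. John, L. Nirenberg, On functions of bounded mean oscillation,
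{\em Comm. Pure Appl. Math.} {\bf 14} (1961), 415--426.
\bibitem{kpst} T. Kappeler, P. Perry, M. Shubin, P. Topalov, The Miura map on
the line, {\em Int. Math. Res. Not.} (2005), 3091--3133.
\bibitem{lno} I.P. Longo, C. N\'u\~nez, R. Obaya, Critical transitions in
piecewise uniformly continuous concave quadratic ordinary differential
equations, {\em J. Dynam. Differential Equations} {\bf 36} (2024). Statements
are numbered as in arXiv:2110.10145.
\bibitem{lno2} I.P. Longo, C. N\'u\~nez, R. Obaya, Critical transitions for
scalar nonautonomous systems with concave nonlinearities: some rigorous
estimates, {\em Nonlinearity} {\bf 37} (2024); arXiv:2304.06417.
\bibitem{lnor} I.P. Longo, C. N\'u\~nez, R. Obaya, M. Rasmussen, Rate-induced
tipping and saddle-node bifurcation for quadratic differential equations with
nonautonomous asymptotic dynamics, {\em SIAM J. Appl. Dyn. Syst.} {\bf 20}
(2021), 500--540.
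\bibitem{mato} F.J. Mart\'in-Reyes, A. de la Torre, One-sided BMO spaces,
{\em J. London Math. Soc.} {\bf 49} (1994), 529--542.
\bibitem{mave} V.G. Maz'ya, I.E. Verbitsky, Infinitesimal form boundedness and
Trudinger's subordination for the Schr\"odinger operator, {\em Invent. Math.}
{\bf 162} (2005), 81--136.
\bibitem{uchi} A. Uchiyama, On the compactness of operators of Hankel type,
{\em T\^ohoku Math. J.} {\bf 30} (1978), 163--171.
\end{thebibliography}
\end{document}
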